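\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=magenta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Central $L$ values of congruent number elliptic curves and sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a square-free positive integer with no prime factor $p\equiv3\pmod4$. Guo, Ye and Yin showed that the central $L$ value of the curve $y^2=x^3-n^2x$ is an explicit multiple of the absolute square of a CM value of a unary theta function. We give a short elementary proof, for odd and even $n$ together. Both sides are expanded in terms of one finite character sum, and Jacobi's two-square theorem identifies the expansions.
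\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
Gauss's work on the arithmetic-geometric mean (see \cite{Cox}) contains the evaluation
\begin{equation}\label{gauss}
\Big(\sum_{k\in\Z}(-1)^ke^{-\pi k^2}\Big)^2=\frac{\varpi}{\pi},\qquad \varpi=2\int_0^1\frac{dt}{\sqrt{1-t^4}}.
\end{equation}
Write $E_n$ for the congruent number elliptic curve $y^2=x^3-n^2x$, and $L(E_n,s)$ for its Hasse--Weil $L$-function. Since $L(E_1,1)=\varpi/4$, formula \eqref{gauss} expresses a central $L$ value through the square of a theta value. Guo, Ye and Yin \cite{GYY} extended this to an infinite family of twists. With $\chi_m=\left(\frac{\cdot}{m}\right)$ the Kronecker symbol and
\[
\theta_{\chi_m}(\tau)=\sum_{k\in\Z}\chi_m(k)e^{2\pi ik^2\tau},
\]
their result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{GYY}}]\label{main}
Suppose that $m\geq1$ is square-free and that all its prime factors are congruent to $1$ modulo $4$. For any even integer $b$ with $b^2\equiv-1\pmod{m^2}$, put $\tau_m=\frac{b+i}{2m^2}$ and $\tau_m'=\frac{b+m^2+i}{2m^2}$. Then
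\[
L(E_n,1)=\begin{cases}
\dfrac{\pi\,|\theta_{\chi_m}(\tau_m)|^2}{4\sqrt2\,n},&\text{if } n=m;\\[2.5ex]
\dfrac{\pi\,|\theta_{\chi_m}(\tau'_m)|^2}{\sqrt2\,n},&\text{if } n=2m.
\end{cases}
\]
Hence $L(E_m,1)$ vanishes exactly when $\theta_{\chi_m}(\tau_m)$ does, and $L(E_{2m},1)$ vanishes exactly when $\theta_{\chi_m}(\tau'_m)$ does.
\end{theorem}

Formulas of this kind begin with Rodriguez Villegas \cite{V} and Rodriguez Villegas and Zagier \cite{VZ}. They use Hecke's Eisenstein series \cite{H} to write the central value as a sum of CM values of binary theta functions, and then split each term by a factorization formula that goes back to Kronecker. Rosu \cite{R} adapted this method to the curves $x^3+y^3=n$. A second approach, by theta lifting for unitary groups, is due to Yang \cite{Y} and to Rodriguez Villegas and Yang \cite{VY}.

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{GYY}, which follows the first method. It decomposes $L(E_n,1)$ over a generalized ideal class group of $\mathbb{Q}(i)$ and factors a binary theta value for each class and each divisor of $m$. The factors lie at different CM points. To assemble them into one square, the proof chooses special ideal representatives and appeals to Shimura's reciprocity law and the transformation law of theta functions with characteristics.

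In this paper we do not decompose over ideal classes, and so there is nothing to reassemble. We keep $\chi_m$ inside the sums and take a Fourier expansion in one variable on each side of the formula. The same finite sum
\[
G(x,y)=\sum_{t\bmod m}\chi_m(4t^2+y^2)e^{2\pi ixt/m}
\]
appears both times. In the $L$ value it is summed over the factorizations of an integer $N$, and in the theta value over the representations of $2N$ by a form of discriminant $-4$. The new step is to observe that these two sums are equal (Lemma~\ref{twosquares}). The expansions themselves are variants of the computations of Hecke and of Kronecker, Rodriguez Villegas and Zagier, and we prove both in full.

The only fact about $E_n$ that we use is the classical series \eqref{hecke} for $L(E_n,s)$, which is also the starting point of \cite{GYY}. Apart from elementary number theory, the other tools are Jacobi's two-square theorem, the partial fraction expansion of $\pi/\sin\pi z$, and Poisson summation for a Gaussian. We need no class fields, no Shimura reciprocity and no theory of modular forms.

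Section~\ref{secchar} writes $L(E_n,s)$ as a lattice sum, and Section~\ref{secsum} proves the identity for $G(x,y)$. In Section~\ref{seceis} we express $L(E_n,1)$ as one value of a weighted binary theta function. Section~\ref{secfac} expands the absolute squares of the unary theta values, and Section~\ref{secsquare} compares the results to prove Theorem~\ref{main}.

\section{The Hecke character of $E_n$}\label{secchar}

From now on $m$ and $b$ are as in Theorem~\ref{main}, and $n\in\{m,2m\}$. We write $e(z)=e^{2\pi iz}$ and $\chi=\chi_m$. This is an even real character modulo $m$, identically $1$ when $m=1$. The nontrivial character modulo $4$ is denoted by $\chi_{-4}$.

The description of $L(E_n,s)$ by a Hecke character of $\mathbb{Q}(i)$ (see \cite[Chapter II, \S5]{K}) states that
\begin{equation}\label{hecke}
L(E_n,s)=\sum_{\substack{\alpha\in\Z[i]\\ \alpha\equiv1\ (\mathrm{mod}\ 2+2i)}}\left(\frac{n}{|\alpha|^2}\right)\frac{\overline{\alpha}}{|\alpha|^{2s}},\qquad \operatorname{Re}(s)>\frac32,
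\end{equation}
where the Jacobi symbol is $0$ if $|\alpha|^2$ is not prime to $n$.

The $\alpha$ in this sum are the numbers $x+2iy$ with $x+2y\equiv1\pmod4$. So for each odd $x$ and each $y$, exactly one of $\pm(x+2iy)$ occurs, namely the one with sign $(-1)^y\chi_{-4}(x)$. By quadratic reciprocity, $\big(\frac{m}{x^2+4y^2}\big)=\chi(x^2+4y^2)$ and $\big(\frac{2}{x^2+4y^2}\big)=(-1)^y$. Put
\[
w_y(x)=\chi_{-4}(x)\chi(x^2+4y^2),\qquad f_s(x,y)=\frac{x-2iy}{(x^2+4y^2)^s}.
\]
Representing each pair $\pm(x+2iy)$ by its member with $y>0$, or with $y=0$ and $x>0$, we obtain
\begin{equation}\label{rows}
L(E_n,s)=\sum_{x\geq1}\frac{w_0(x)}{x^{2s-1}}+\sum_{y\geq1}(-1)^{ny}R_y(s),\qquad R_y(s)=\sum_{x\in\Z}w_y(x)f_s(x,y).
\end{equation}

\section{The character sum $G(x,y)$}\label{secsum}

Recall that $G(x,y)=\sum_{t\bmod m}\chi(4t^2+y^2)e(xt/m)$. Clearly $|G(x,y)|\leq m$, and $G(0,0)$ is Euler's function $\varphi(m)$. The first lemma is an easy analogue of Selberg's identity for Kloosterman sums.

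\begin{lemma}\label{selberg}
There are functions $F_d:\Z/m\Z\to\mathbb{C}$, indexed by the positive divisors $d$ of $m$, such that for all integers $x,y$,
\[
G(x,y)=\sum_{d\mid\gcd(x,y,m)}F_d(xy).
\]
\end{lemma}

\begin{proof}
Write $1/m\equiv\sum_{p\mid m}u_p/p\pmod{\Z}$ with integers $u_p$ prime to $p$. By the Chinese remainder theorem,
\[
G(x,y)=\prod_{p\mid m}G_p(x,y),\qquad G_p(x,y)=\sum_{t\bmod p}\left(\frac{4t^2+y^2}{p}\right)e\Big(\frac{u_pxt}{p}\Big).
\]
The congruence $(v-2t)(v+2t)\equiv1\pmod p$ has $p-1$ solutions $(v,t)$. Counting them for each $t$ gives $p+G_p(0,1)$, so $G_p(0,1)=-1$.

If $p\nmid y$, the substitution $t\mapsto yt$ gives $G_p(x,y)=G_p(xy,1)$. If $p\mid y$, then $G_p(x,y)=\sum_{t\not\equiv0}e(u_pxt/p)$, which is $p-1$ or $-1$ according as $p\mid x$ or not. Thus in all cases
\[
G_p(x,y)=G_p(xy,1)+\begin{cases}p,&\text{if $p\mid x$ and $p\mid y$};\\0,&\text{otherwise.}\end{cases}
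\]
Multiplying out gives the lemma, with $F_d(N)=d\prod_{p\mid (m/d)}G_p(N,1)$.
\end{proof}

Now let $c=(b^2+1)/m$, and consider the quadratic form
\[
Q(x,y)=\frac{(mx-by)^2+y^2}{m}=mx^2-2bxy+cy^2.
\]
Since $b$ is even and $m^2\mid b^2+1$, we have $m\mid c$ and $c\equiv m\equiv1\pmod 4$. Hence
\begin{equation}\label{Qcong}
Q(x,y)\equiv-2bxy\pmod m,\qquad Q(x,y)\equiv x^2+y^2\pmod4.
\end{equation}
The form $Q$ is integral and positive definite of discriminant $-4$, so it is equivalent to $x^2+y^2$. By Jacobi's two-square theorem \cite[Theorem 278]{HW}, it therefore represents each integer $M\geq1$ exactly $4\sum_{k\mid M}\chi_{-4}(k)$ times. This count remains true with $G$ as a weight.

\begin{lemma}\label{twosquares}
For every integer $N\geq1$,
\[
\sum_{\substack{x,y\in\Z\\Q(x,y)=2N}}G(x,-by)=4\sum_{\substack{k,\ell\geq1\\k\ell=N}}\chi_{-4}(k)G(k,\ell).
\]
\end{lemma}

\begin{proof}
On the left, $-bxy\equiv N\pmod m$ by \eqref{Qcong}, and $\gcd(x,-by,m)=\gcd(x,y,m)$. So Lemma~\ref{selberg} writes both sides as linear combinations of the numbers $F_d(N)$. The two coefficients of $F_d(N)$ are
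\[
\#\{(x,y)\in(d\Z)^2:\ Q(x,y)=2N\}\qquad\text{and}\qquad4\sum_{\substack{k\ell=N\\d\mid k,\ d\mid\ell}}\chi_{-4}(k).
\]
As $d$ is odd, both vanish unless $d^2\mid N$. In that case both equal $4\sum_{k\mid (N/d^2)}\chi_{-4}(k)$: the first by Jacobi's theorem with $M=2N/d^2$, and the second because $d\equiv1\pmod4$.
\end{proof}

\section{Eisenstein series and a binary theta function}\label{seceis}

The sum \eqref{rows} is an Eisenstein series of weight one. Following Hecke \cite{H}, we evaluate it one row at a time. Here the coefficients in each row alternate in sign, which makes the continuation to $s=1$ elementary.

\begin{proposition}\label{Lvalue}
Let $q=(-1)^ne^{-\pi/m}$. Then
\[
L(E_n,1)=\frac{\pi}{4m}\sum_{\substack{x,y\in\Z\\Q(x,y)\ \mathrm{even}}}G(x,-by)\,q^{Q(x,y)/2}.
\]
\end{proposition}

\begin{proof}
The first sum in \eqref{rows} is $L(\chi_{-4},2s-1)\prod_{p\mid m}(1-p^{1-2s})$. Its value at $s=1$ is $\frac{\pi}{4}\cdot\frac{\varphi(m)}{m}=\frac{\pi}{4m}G(0,0)$.

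Let $y\geq1$ and $\operatorname{Re}(s)>1/2$, and read sums over $\Z$ as limits of symmetric partial sums. Since $w_y(x\pm2m)=-w_y(x)$, and $f_s(x,y)\to0$ as $|x|\to\infty$, we have
\[
R_y(s)=\frac14\sum_{x\in\Z}w_y(x)\big(2f_s(x,y)-f_s(x+2m,y)-f_s(x-2m,y)\big).
\]
The function $\partial^2f_s/\partial x^2$ is homogeneous of degree $-1-2s$. So for fixed $m$ the second difference above is $O\big((x^2+y^2)^{-\operatorname{Re}(s)-1/2}\big)$, locally uniformly in $s$. This bound is summable over $x\in\Z$ and $y\geq1$. Hence the right side of \eqref{rows} is holomorphic for $\operatorname{Re}(s)>1/2$, and \eqref{rows} holds at $s=1$.

We have $f_1(x,y)=1/(x+2iy)$. Write $x=r+2mj$ with $0\leq r<2m$, and apply
\[
\sum_{j\in\Z}\frac{(-1)^j}{z+j}=\frac{\pi}{\sin\pi z}=-2\pi i\sum_{\substack{k\geq1\\k\ \mathrm{odd}}}e^{\pi ikz}\qquad(\operatorname{Im}(z)>0)
\]
with $z=(r+2iy)/(2m)$. This gives
\[
R_y(1)=-\frac{\pi i}{m}\sum_{\substack{k\geq1\\k\ \mathrm{odd}}}e^{-\pi ky/m}\sum_{r=0}^{2m-1}w_y(r)\,e\Big(\frac{kr}{4m}\Big).
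\]
The inner summand has period $2m$ in $r$ and vanishes for even $r$. We may therefore take $r=m+4t$, with $t$ running modulo $m$. Then $w_y(r)=\chi(4t^2+y^2)$ and $e(\frac{kr}{4m})=i\chi_{-4}(k)e(\frac{kt}{m})$, so the inner sum is $i\chi_{-4}(k)G(k,y)$. Since $(-1)^{ny}=(-1)^{nky}$ for odd $k$, we arrive at the absolutely convergent expansion
\[
L(E_n,1)=\frac{\pi}{4m}\Big(G(0,0)+4\sum_{k,y\geq1}\chi_{-4}(k)G(k,y)\,q^{ky}\Big).
\]
Applying Lemma~\ref{twosquares} to the coefficient of each $q^N$ with $N\geq 1$ completes the proof.
\end{proof}

\section{A twisted factorization lemma}\label{secfac}

For $\delta,\varepsilon\in\{0,1\}$, define
\[
T_{\delta\varepsilon}=\sum_{k\equiv\delta\ (\mathrm{mod}\ 2)}i^{\varepsilon k}\chi(k)\,e(k^2\tau_m/4).
\]
Then
\begin{equation}\label{Tvalues}
T_{00}=\chi(2)\theta_{\chi}(\tau_m),\qquad T_{01}=\chi(2)\theta_{\chi}(\tau'_m),\qquad T_{11}=0.
\end{equation}
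The second equality uses $\tau_m'=\tau_m+\frac12$. The third holds because $\chi$ is even, so that the terms $k$ and $-k$ cancel.

For $m=1$ the next lemma is a special case of the factorization formula of \cite{VZ}. Its proof is the classical Poisson summation argument, with the character carried along.

\begin{lemma}\label{factor}
For $\delta,\varepsilon\in\{0,1\}$,
\[
\sqrt2\,|T_{\delta\varepsilon}|^2=\sum_{x,y\in\Z}(-1)^{xy+\delta x+\varepsilon y}\,G(x,-by)\,e^{-\pi Q(x,y)/(2m)}.
\]
\end{lemma}

\begin{proof}
In the product $T_{\delta\varepsilon}\overline{T_{\delta\varepsilon}}$, write the two summation indices as $r+y$ and $r-y$, where $y\in\Z$ and $r\equiv y+\delta\pmod2$. We get
\begin{equation}\label{product}
|T_{\delta\varepsilon}|^2=\sum_{y\in\Z}(-1)^{\varepsilon y}e^{-\pi y^2/(2m^2)}\sum_{r\equiv y+\delta\ (\mathrm{mod}\ 2)}\chi(r^2-y^2)\,g_y(r),
\end{equation}
where $g_y(r)=e\big(\frac{byr}{2m^2}\big)e^{-\pi r^2/(2m^2)}$. This Gaussian has Fourier transform
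\[
\int_{\mathbb{R}}g_y(r)e(-r\xi)\,dr=\sqrt2\,m\,e^{-\pi(2m^2\xi-by)^2/(2m^2)}.
\]
So for any integer $r_0$, Poisson summation gives
\[
\sum_{r\equiv r_0\ (\mathrm{mod}\ 2m)}g_y(r)=\frac1{\sqrt2}\sum_{x\in\Z}e\Big(\frac{xr_0}{2m}\Big)e^{-\pi(mx-by)^2/(2m^2)}.
\]
The classes modulo $2m$ that occur in the inner sum of \eqref{product} are $r_0=m(y+\delta)+2t$, with $t$ running modulo $m$. On such a class $\chi(r^2-y^2)=\chi(4t^2+b^2y^2)$, and $e(\frac{xr_0}{2m})=(-1)^{xy+\delta x}e(\frac{xt}{m})$. The inner sum therefore equals
\[
\frac1{\sqrt2}\sum_{x\in\Z}(-1)^{xy+\delta x}\,G(x,-by)\,e^{-\pi(mx-by)^2/(2m^2)}.
\]
The lemma follows, since $(mx-by)^2+y^2=mQ(x,y)$.
\end{proof}

\section{$L(E_n,1)$ as an absolute square}\label{secsquare}

It remains to sort the terms of Proposition~\ref{Lvalue} and Lemma~\ref{factor} by parity.

\begin{proof}[Proof of Theorem~\ref{main}]
For $u,v\in\{0,1\}$, put
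\[
S_{uv}=\sum_{(x,y)\equiv(u,v)\ (\mathrm{mod}\ 2)}G(x,-by)\,e^{-\pi Q(x,y)/(2m)}.
\]
By \eqref{Qcong}, the values of $Q$ are $0$ modulo $4$ in $S_{00}$, are $2$ modulo $4$ in $S_{11}$, and are odd in the other two sums. So Proposition~\ref{Lvalue} says that
\begin{equation}\label{LS}
L(E_m,1)=\frac{\pi}{4m}(S_{00}-S_{11}),\qquad L(E_{2m},1)=\frac{\pi}{4m}(S_{00}+S_{11}).
\end{equation}
Lemma~\ref{factor}, applied to the three values in \eqref{Tvalues}, says that
\begin{align}
\sqrt2\,|\theta_\chi(\tau_m)|^2&=S_{00}+S_{10}+S_{01}-S_{11},\label{t00}\\
\sqrt2\,|\theta_\chi(\tau'_m)|^2&=S_{00}+S_{10}-S_{01}+S_{11},\label{t01}\\
0&=S_{00}-S_{10}-S_{01}-S_{11}.\label{t11}
\end{align}
Adding \eqref{t00} and \eqref{t11} gives $S_{00}-S_{11}=|\theta_\chi(\tau_m)|^2/\sqrt2$. By \eqref{LS}, this is the formula for $n=m$.

For $n=2m$, consider the substitution $(x',y')=(bx-cy,\,mx-by)$. It has determinant $mc-b^2=1$, and it preserves $Q$ because $mx'-by'=-y$. Modulo $m$ we have $(x',y')\equiv(bx,-by)$. So the substitution also preserves $xy\bmod m$ and $\gcd(x,y,m)$, and hence $G(x,-by)$, by Lemma~\ref{selberg}. Modulo $2$ we have $(x',y')\equiv(y,x)$. It follows that $S_{10}=S_{01}$, and \eqref{t01} becomes $S_{00}+S_{11}=\sqrt2\,|\theta_\chi(\tau'_m)|^2$. By \eqref{LS}, this is the formula for $n=2m$.
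\end{proof}

\begin{remark}
The fourth value is $T_{10}=\theta_{\chi_{4m}}(\tau_m/4)$, and Lemma~\ref{factor} gives $\sqrt2\,|T_{10}|^2=S_{00}-S_{10}+S_{01}+S_{11}$. Since $S_{10}=S_{01}$, we obtain
\[
|\theta_{\chi_{4m}}(\tau_m/4)|=|\theta_{\chi_m}(\tau'_m)|.
\]
This proves the alternative form of the even case, which is stated after Theorem 1.1 of \cite{GYY} and whose proof is only indicated there.
\end{remark}

\end{document}
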